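\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\renewcommand\k{\mathfrak k}
\newcommand\m{\mathfrak m}
\newcommand\s{\mathfrak s}
\newcommand\q{\mathfrak q}
\newcommand\fa{\mathfrak a}
\newcommand\fl{\mathfrak l}
\newcommand\fr{\mathfrak r}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\e{\epsilon}
\newcommand\half{\tfrac12}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\id{\mathrm{id}}
\newcommand\no[1]{{:}#1{:}}
\DeclareMathOperator\sdim{sdim}
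\DeclareMathOperator\str{str}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rk}

\begin{document}
\title[Classification of conformal embeddings]{The classification of conformal embeddings in affine vertex superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformal embeddings of affine vertex subalgebras in the simple affine vertex superalgebra $V_k(\g)$, for every basic classical simple Lie superalgebra $\g$ and every nonzero non-critical level. The subalgebra is not assumed to be even, reductive, nondegenerate or of equal rank. For $\g=sl(V)$, $psl(V)$, $osp(V)$ we find all conformal subalgebras. They are built from stabilizers of decompositions $V=V_+\oplus V_-$ and from the involutions, short gradings and minimal gradings of Lie superalgebras with nondegenerate Killing form. For $D(2,1;a)$, $G(3)$, $F(4)$ we find all maximal conformal subalgebras, and the others are obtained by iteration. The list includes the non-equal rank embeddings $osp(1|2)\times osp(1|2)\subset G(3)$ and $osp(1|2)\times osp(1|2)\times sl(2)\subset F(4)$.
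\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a basic classical simple Lie superalgebra, and let $V_k(\g)$ be its simple affine vertex algebra of level $k\ne0,-h^\vee$. A subalgebra $\k\subset\g$ generates a vertex subalgebra $\mathcal V_k(\k)\subset V_k(\g)$. This embedding is \emph{conformal} when the Sugawara vectors of $\k$ and $\g$ coincide.

\begin{problem}[Classification problem]\label{pr}
Given $\g$, find all pairs $(\k,k)$ for which $\mathcal V_k(\k)\subset V_k(\g)$ is conformal.
\end{problem}

For Lie algebras at positive integer level, the maximal conformal subalgebras were listed by Schellekens--Warner and Bais--Bouwknegt \cite{SW,BB}. Their relation with symmetric spaces is due to Goddard--Nahm--Olive \cite{GNO}; see also \cite{AGO}. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se treated maximal reductive subalgebras at all levels \cite{AKMPP1,AKMPP2}, and extended the Symmetric Space Theorem to Lie algebras acting on superspaces \cite{AKMPP3}.

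For superalgebras, Problem \ref{pr} was raised by Adamovi\'c, M\"oseneder Frajria, Papi and Per\v se \cite{AMPP}. They solved it for $\k=\g_{\bar0}$, for $gl(n|m)\subset sl(n+1|m)$ and for $sl(2)\times osp(3|2)\subset G(3)$, and left the general case open. Embeddings in $V_1(D(2,1;a))$ also appear in \cite{CG}. The approach used for Lie algebras starts from Dynkin's list of maximal subalgebras and decomposes $\g$ under each of them. It does not carry over, since complete reducibility fails and the invariant form may vanish even on a simple subalgebra.

In this paper we solve Problem \ref{pr}. We impose no condition on the structure of $\k$. We call $\k$ \emph{conformal at level $k$} if the Sugawara vector $\omega_\g\in V_k(\g)$ is the normally ordered image of some even $\k$--invariant tensor in $S^2\k$. The first result shows that this agrees with the usual definition whenever the latter applies.

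\begin{theorema}\label{A}
Let $\k\subset\g$ be conformal at level $k$, and let $\kappa_\k$ be its Killing form. Then $2k(\cdot|\cdot)+\kappa_\k$ is nondegenerate on $\k$, and the tensor above is its inverse. Moreover $\k$ is its own normalizer, and $\k_{\bar0}$ is reductive in $\g$.
\end{theorema}

To state the classification, consider pairs $(\k,V)$ formed by a Lie superalgebra and a faithful module $V\neq0$. Let $\s$ range over the finite-dimensional Lie superalgebras with nondegenerate Killing form. We say that $(\k,V)$ is
\begin{itemize}
\item of \emph{real type} if it is isomorphic to $(\s^\sigma,\s^{-\sigma})$ for an involution $\sigma$ of some $\s$;
\item of \emph{complex type} if it is isomorphic to $(\s_0,\s_1)$ for a $\Z$--grading $\s=\s_{-1}\oplus\s_0\oplus\s_1$;
\item of \emph{quaternionic type} if $(\k\times sl(2),V\otimes\C^{0|2})$ is of real type.
\end{itemize}
In the first and last cases $V$ carries an even supersymmetric form, and the isomorphism must respect the forms, the form on $\s^{-\sigma}$ being the Killing form. All such pairs are listed in \S\ref{lists}.

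\begin{theorema}\label{B}
Set $d=\sdim V$. For a decomposition $V=V_+\oplus V_-$ with $V_\pm\neq0$, set $d_\pm=\sdim V_\pm$.

\noindent{\rm(1)} Let $\g=osp(V)$ be simple, with $(x|y)=\half\str(xy)$. A proper subalgebra $\k$ is conformal at level $k$ if and only if one of the following holds, the decompositions being orthogonal:
\begin{itemize}
\item[(a)] $k=1$ and $(\k,V)$ is of real type;
\item[(b)] $k=-2$ and $(\k,V)$ is of quaternionic type;
\item[(c)] $k=2-d/2$ and $\k=osp(V_+)\times osp(V_-)$ with $d_+\ne d_-$;
\item[(d)] $k=-2$, $d=8$ and $\k=\k_+\times\k_-$ with $(\k_\pm,V_\pm)$ of quaternionic type.
\end{itemize}

\noindent{\rm(2)} Let $\dim V\ge3$. Let $\g=sl(V)$ if $d\ne0$ and $\g=psl(V)$ if $d=0$, with $(x|y)=\str(xy)$. A proper subalgebra is conformal at level $k$ if and only if it is the image of $\fr\cap sl(V)$, where $\fr\subset gl(V)$ satisfies one of the following:
\begin{itemize}
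\item[(a)] $k=1$ and $(\fr,V)$ is of complex type;
\item[(b)] $k=-1$ and $(\fr,\Pi V)$ is of complex type;
\item[(c)] $k=-d/2$ and $\fr=gl(V_+)\times gl(V_-)$ with $d_+\ne d_-$.
\end{itemize}
\end{theorema}

Theorem \ref{B} gives all conformal subalgebras, maximal or not. Its proof uses no list of subalgebras or representations.

For $G(3)$ and $F(4)$, let the long roots of $G_2$ and $so(7)$ have square length $2$. For $D(2,1;a)$, let $k_1,k_2,k_3$ be the levels of the three ideals $\fa_i\cong sl(2)$ of $\g_{\bar0}$, so that $\sum1/k_i=0$, and let $\{i,j,l\}=\{1,2,3\}$.

\begin{theorema}\label{C}
Up to conjugacy, the maximal proper conformal subalgebras of $D(2,1;a)$, $G(3)$ and $F(4)$, and their levels, are as follows.
\[
\begin{array}{c|c|l|l}
D(2,1;a)&{\rm D1}&\fa_1\times\fa_2\times\fa_3&\text{some }k_i=1,\text{ no }k_j=-2\\
&{\rm D2}&sl(2|1)\times\C\supset\fa_j&k_i=1\text{ or }k_l=1\\
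&{\rm D3}&osp(1|2)\times sl(2)\supset\fa_j&k_i=1\text{ or }k_l=1;\ k_j\ne-3/2\\ \hline
G(3)&{\rm G1}&sl(2)\times G_2&k=1,\ -4/3\\
&{\rm G2}&osp(1|2)\times sl(3)&k=1,\ -4/3\\
&{\rm G3}&osp(3|2)\times sl(2)&k=1,\ -4/3\\
&{\rm G4}&D(2,1;3)&k=1\\
&{\rm G5}&sl(3|1)&k=-4/3\\
&{\rm G6}&osp(1|2)\times osp(1|2)&k=1,\ -4/3\\ \hline
F(4)&{\rm F1}&sl(2)\times so(7)&k=1,\ -3/2\\
&{\rm F2}&sl(2|1)\times sl(3)&k=1,\ -3/2\\
&{\rm F3}&D(2,1;2)\times sl(2)&k=1,\ -3/2\\
&{\rm F4}&sl(4|1)&k=-3/2\\
&{\rm F5}&osp(2|4)\times\C&k=1,\ -3/2\\
&{\rm F6}&osp(1|2)\times G_2&k=1,\ -3/2\\
&{\rm F7}&osp(1|2)\times osp(1|2)\times sl(2)&k=1
\end{array}
\]
\end{theorema}

The embeddings are described in Section \ref{exc}. The non-maximal conformal subalgebras of these three algebras are obtained by a finite iteration, given in Lemma \ref{iterate}; we do not tabulate them. For the five exceptional Lie algebras, Theorem \ref{A} reduces Problem \ref{pr} to the reductive case, which is treated in the papers cited above. We do not study branching rules here.

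The method is as follows. Conformality amounts to a linear equation on a tensor $Q\in S^2\g$, together with the invariance of $Q$ under its own support. For classical $\g$ the linear equation can be solved explicitly. Its three special levels reflect Vogel's decomposition of $S^2\g$ \cite{Vo}. At two of them it becomes the Jacobi identity of a larger Lie superalgebra, and it forces the Killing form of that algebra to be nondegenerate. Constructing a Lie superalgebra from a quadratic representation is an idea of \cite{GNO,Ko}; the variant with an extra $sl(2)$ is in \cite{Me}. For exceptional $\g$ we combine Theorem \ref{A} with the Duflo--Serganova functor, which bounds the rank of $\k$ from below.

\section{Setup and preliminary results}

\subsection{Notation}
Lie superalgebras and their modules are finite-dimensional over $\C$, and $\Pi$ denotes parity reversal. To avoid signs, we write multilinear identities for even elements with coefficients in a Grassmann algebra. In particular, an identity which is linear in $Q\in S^2\g$ may be checked on $Q=a\otimes a$.

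Let $\g$ be any Lie superalgebra with an even nondegenerate invariant supersymmetric form $(\cdot|\cdot)$. We identify $S^2\g$ with the space of self-adjoint operators on $\g$, so that $a\otimes a$ is the operator $y\mapsto(a|y)a$. The Casimir tensor is then $\id$. The image of $Q$ is the smallest subspace $\k$ with $Q\in S^2\k$; we denote it by $\supp Q$. If $M$ is a $\g$--module, $Q_M$ denotes the action on $M$ of the image of $Q$ in $U(\g)$. Fix $k\ne0$ and set
\[
\Phi(Q)=2kQ+Q_\g .
\]
This is an endomorphism of the $\g$--module $S^2\g$.

We call an even tensor $Q$ \emph{self-invariant} if it is killed by $\k=\supp Q$. In this case $\k$ is a subalgebra, and $Q$ is the Casimir tensor of the nondegenerate invariant form $B$ on $\k$ given by
\begin{equation}\label{formB}
B(Qy,z)=(y|z),\qquad y\in\g,\ z\in\k.
\end{equation}
As for every Casimir tensor,
\begin{equation}\label{kill}
B(Q_\k y,z)=\kappa_\k(y,z),\qquad y,z\in\k .
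\end{equation}

\subsection{Conformal tensors}
For $\g$ basic classical simple, let $\no Q\in V_k(\g)$ be the image of $Q$ under $a\otimes b\mapsto a(-1)b(-1)\mathbf 1$. Thus $\omega_\g=\no\id/(2(k+h^\vee))$, where $\id_\g=2h^\vee$. The next lemma is a form of the criterion of \cite{AP}.

\begin{lemma}\label{crit}
We have $\no Q=0$ if and only if $\Phi(Q)=0$. Hence $\no Q=\omega_\g$ if and only if $\Phi(Q)=\id$.
\end{lemma}
\begin{proof}
In the universal affine vertex algebra,
\[
y(1)a(-1)a=2k(y|a)a+[a,[a,y]],\qquad y(2)a(-1)a=k([y,a]|a)=0.
\]
So $y(1)\no Q=\Phi(Q)y$ and $y(n)\no Q=0$ for $n\ge2$. Now $\g$ injects in $V_k(\g)$ because $k\neq0$, and a vector of positive weight in $V_k(\g)$ vanishes if all positive modes kill it.
\end{proof}

\begin{defi}
A \emph{conformal tensor} is a self-invariant $Q\in S^2\g$ with $\Phi(Q)=\id$.
\end{defi}

\begin{proposition}\label{struct}
Let $Q$ be a conformal tensor and $\k=\supp Q$.
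\begin{enumerate}
\item The stabilizer of $Q$ and the normalizer of $\k$ are both equal to $\k$.
\item $B=2k(\cdot|\cdot)+\kappa_\k$.
\item Suppose that the adjoint action of $\g_{\bar0}$ integrates to a connected reductive group $G$. Then $\k_{\bar0}$ is the Lie algebra of a reductive subgroup of $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The stabilizer contains $\k$ and normalizes it. If $y$ normalizes $\k$, then $Q_\g y\in\k$, so $y=2kQy+Q_\g y\in\k$.

(2) Pair the identity $y=2kQy+Q_\k y$ with $z\in\k$ by means of $B$, and use \eqref{formB} and \eqref{kill}.

(3) Conformal tensors form a closed $G$--stable set. By (1), for each of them the dimension of the stabilizer $G_Q$ equals the rank of $Q$ on $\g_{\bar0}$. On the boundary of an orbit the first number strictly increases, while the second cannot increase. Hence the orbit of $Q$ is closed. By Matsushima's criterion, $G_Q$ is reductive.
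\end{proof}

Let $\k$ be conformal, with invariant tensor $Q$. Then $\k$ lies between the support and the stabilizer of $Q$. So $Q$ is a conformal tensor and $\k=\supp Q$. Thus \emph{the conformal subalgebras are exactly the supports of the conformal tensors}, and Theorem \ref{A} follows.

In the next two lemmas $\g$ is basic classical simple. We let $\m\subsetneq\g$ be a subalgebra on which the form is nondegenerate, and which is an orthogonal sum of simple or abelian ideals $\m_i$. Let $\Omega_i$ be the Casimir tensor of $\m_i$ for $(\cdot|\cdot)$, and let $2h_i$ be its eigenvalue on $\m_i$.

\begin{lemma}\label{over}
Assume that each $\Omega_i$ acts on $\m^\perp$ by a scalar $c_i\ne0$. The following are equivalent:
\begin{enumerate}
\item $\m$ contains a conformal subalgebra;
\item all $k+h_i$ are nonzero, and $\Delta_\m:=\sum_i\dfrac{c_i}{2(k+h_i)}=1$;
\item $\m$ is conformal.
\end{enumerate}
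\end{lemma}
\begin{proof}
Assume (1). Then $\omega_\g\in\mathcal V_k(\m)$, so a vector of weight $2$ killed by $\m[t]$ is killed by $L_0$ and vanishes. If $k+h_i=0$, this applies to $\no{\Omega_i}$, and Lemma \ref{crit} gives $c_i=0$, a contradiction. So $Q=\sum\Omega_i/(2(k+h_i))$ is defined. The same remark applies to $\omega_\g-\no Q$, and gives $\Phi(Q)=\id$. Since $\Phi(Q)$ is $1$ on $\m$ and $\Delta_\m$ on $\m^\perp$, we get (2). The last observation also shows that (2) implies (3). Clearly (3) implies (1).
\end{proof}

\begin{lemma}\label{iterate}
A tensor $Q\in S^2\m$ is conformal for $\g$ if and only if it is a sum of conformal tensors for the $\m_i$ and $Q_{\m^\perp}=1$.
\end{lemma}
\begin{proof}
The equation $\Phi(Q)=\id$ means that $2kQ+Q_\m=1$ on $\m$ and $Q_{\m^\perp}=1$. As $Q_\m$ preserves each $\m_i$, the first condition forces $Q$ to do so.
\end{proof}

\section{Tensors and symmetric superpairs}

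Let $V$ have an even nondegenerate supersymmetric form $\la\cdot,\cdot\ra$, and give $osp(V)$ the form $\half\str(xy)$. It is spanned by the operators
\[
u\wedge v:\ w\mapsto\la v,w\ra u-\la u,w\ra v,
\]
and $(y|u\wedge v)=\la yu,v\ra$. We regard $Q\in S^2osp(V)$ as the $4$--linear form
\[
Q(u,v,w,z)=\la Q(u\wedge v)w,z\ra .
\]
For $Q=a\otimes a$ this is $\la au,v\ra\la aw,z\ra$. It follows that
\begin{equation}\label{ric}
Q_Vu=\sum_iQ(u\wedge e_i)e^i,
\end{equation}
where $\sum e_i\otimes e^i$ is the inverse of the form. Define
\[
(bQ)(u,v,w,z)=Q(u,v,w,z)+Q(v,w,u,z)+Q(w,u,v,z).
\]
Then $b/3$ is the projection onto the alternating forms. By \eqref{ric}, $\alpha_V=0$ if $\alpha$ is alternating.

For an even self-adjoint operator $S$ on $V$, set $\widehat S(y)=Sy+yS$. Then $\widehat1=2\,\id$ and
\begin{equation}\label{hat}
\widehat S(u\wedge v)w=\la v,w\ra Su-\la Su,w\ra v+\la Sv,w\ra u-\la u,w\ra Sv .
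\end{equation}
With $d=\sdim V$, this gives
\begin{equation}\label{hat2}
b\widehat S=0,\qquad \widehat S_V=(d-2)S+\str S,\qquad \id_V=d-1 .
\end{equation}

\subsection{Real type}

\begin{proposition}\label{real}
Let $\k\subset osp(V)$. The pair $(\k,V)$ is of real type if and only if $\k=\supp Q$ for a self-invariant $Q$ with $bQ=0$ and $Q_V=\half$.
\end{proposition}
\begin{proof}
Given $Q$, let $\s=\k\oplus V$, with the given action of $\k$ and with $[u,v]=Q(u\wedge v)$. The Jacobi identity with two arguments in $V$ is the invariance of $Q$. With three arguments in $V$ it is $bQ=0$. The nondegenerate form $B\oplus\la\cdot,\cdot\ra$ is invariant, since for $x\in\k$
\begin{equation}\label{inv}
B(x,[u,v])=(x|u\wedge v)=\la xu,v\ra .
\end{equation}
By \eqref{ric}, its Casimir operator $C$ acts on $u\in V$ by
\begin{equation}\label{cas}
Cu=Q_Vu+\sum_i[[u,e_i],e^i]=2Q_Vu .
\end{equation}
So $C=1$ on $V$. As $C$ commutes with $\ad\s$ and $\k=[V,V]$, we have $C=1$ on $\s$. By \eqref{kill} for $\s$, our form is the Killing form.

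Conversely, let $(\k,V)=(\s^\sigma,\s^{-\sigma})$. Let $B$ be the restriction to $\k$ of the Killing form of $\s$, and let $Q$ be its Casimir tensor. Then \eqref{inv} holds, so $Q(u\wedge v)=[u,v]$. The Jacobi identity gives $bQ=0$, and \eqref{cas} gives $Q_V=\half$.
\end{proof}

\subsection{Complex type}
Here $V$ is any superspace. We identify $S^2gl(V)$ with the commutant of the flip $P$ in $\mathrm{End}(V\otimes V)$.

\begin{proposition}\label{complex}
Let $\fr\subset gl(V)$. The pair $(\fr,V)$ is of complex type if and only if $\fr=\supp R$ for a self-invariant $R$ with $PR=R$ and $R_V=\half$.
\end{proposition}
\begin{proof}
Embed $gl(V)$ in $osp(V\oplus V^*)$. The alternating form $bR$ can be nonzero only on two arguments $u,v\in V$ and two arguments $\xi,\eta\in V^*$. For $R=a\otimes a$,
\[
(bR)(u,\xi,v,\eta)=\xi(au)\eta(av)-\xi(av)\eta(au).
\]
Hence $bR=0$ if and only if $PR=R$. Also $R_{V^*}$ is the transpose of $R_V$. Finally $R$ kills $V\wedge V$ and $V^*\wedge V^*$, so the algebra $\s=V^*\oplus\fr\oplus V$ of Proposition \ref{real} is $\Z$--graded. Conversely, a grading of $\s$ identifies $\s_{-1}$ with $\s_1^*$ and defines an involution, to which Proposition \ref{real} applies.
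\end{proof}

\subsection{Quaternionic type}

\begin{proposition}\label{quat}
Let $\k\subset osp(V)$. The pair $(\k,V)$ is of quaternionic type if and only if $d\ne4$ and $\k=\supp Q$ for a self-invariant tensor
\[
Q=\alpha+\frac{\id}{2(d-4)},\qquad\alpha\text{ alternating}.
\]
\end{proposition}
\begin{proof}
Let $E=\C^{0|2}$, and let $\Omega$ be the Casimir tensor of $osp(E)=sl(2)$. The invariant tensors with support $\k\times sl(2)\subset osp(V\otimes E)$ are the tensors $\widetilde Q=Q+t\Omega$, where $t\neq0$ and $Q$ is self-invariant with support $\k$.

We evaluate on $u\otimes\xi$, $v\otimes\eta$, $w\otimes\zeta$, $z\otimes\tau$. For a $4$--linear form $F$, write $F_i$, $i\in\Z/3\Z$, for its successive cyclic permutations in the first three arguments. Put $g_1=\la u,v\ra\la w,z\ra$ and $p_1=\la\xi,\eta\ra\la\zeta,\tau\ra$. Then $\id_i=g_{i+1}-g_{i-1}$ and $\Omega_i=p_{i+1}-p_{i-1}$. Therefore
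\[
b\widetilde Q=\sum_i\big(Q_ip_i+tg_i(p_{i+1}-p_{i-1})\big)=\sum_i(Q-t\,\id)_i\,p_i .
\]
The $p_i$ satisfy exactly one linear relation, namely $p_1+p_2+p_3=0$. So $b\widetilde Q=0$ if and only if $Q-t\,\id$ is invariant under cyclic permutations, that is, alternating. In this case \eqref{hat2} gives $\widetilde Q_{V\otimes E}=t(d-1)-3t=t(d-4)$. Now apply Proposition \ref{real}.
\end{proof}

\subsection{The lists}\label{lists}
This subsection makes Theorem \ref{B} explicit; it is not used in the proofs. By \cite{K}, a Lie superalgebra with nondegenerate Killing form is a product of simple Lie algebras and of copies of
\[
sl(m|n)\ (m\ne n),\qquad osp(m|2n)\ (m\ne2n+2),\qquad G(3),\qquad F(4).
\]
Their involutions are classified in \cite{Se}. A pair of quaternionic type is the same as a minimal grading of a simple $\s\neq sl(2)$, with $\k=\s^\natural$ and $V=\Pi\s_{1/2}$ in the notation of \cite{KW}. This gives the following lists, in which $\k$ is understood as its image in $gl(V)$.

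\smallskip
\emph{Complex type.} Direct sums of the pairs
\begin{itemize}
\item $(gl(U)\times gl(W),U\otimes W)$, where $\sdim U+\sdim W\ne0$;
\item $(gl(U),\Lambda^2U)$, where $\sdim U\ne1$;
\item $(osp(U)\times\C,U)$, where $\sdim U\ne0$;
\item $(so(10)\times\C,\C^{16})$, $(E_6\times\C,\C^{27})$, $(osp(2|4)\times\C,\C^{6|4})$.
\end{itemize}

\emph{Quaternionic type.} The following pairs, subject to $d\ne4$:
\begin{itemize}
\item $(osp(U),U)$, $(gl(U),U\oplus U^*)$, $(osp(U)\times sl(2),U\otimes\C^{0|2})$;
\item $(sl(2),\C^{0|4})$, $(sp(6),\C^{0|14})$, $(sl(6),\C^{0|20})$, $(so(12),\C^{0|32})$, $(E_7,\C^{0|56})$;
\item $(G_2,\C^7)$, $(so(7),\C^8)$, $(osp(3|2),\C^{4|4})$, $(D(2,1;2),\C^{4|6})$.
\end{itemize}

\emph{Real type.} Direct sums of the pairs
\begin{itemize}
\item $(\fr,U\oplus U^*)$, where $(\fr,U)$ is of complex type;
\item $(\fr\times sl(2),U\otimes\C^{0|2})$, where $(\fr,U)$ is of quaternionic type;
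\item $(\k,\k)$, where $\k$ is simple with nondegenerate Killing form;
\item $(osp(U),S^2U/\C)$, where $\sdim U\ne0$;
\item $(osp(U)\times osp(W),U\otimes W)$, where $\sdim U+\sdim W\ne2$;
\item $(so(9),\C^{16})$, $(F_4,\C^{26})$, $(sp(8),\C^{42})$, $(sl(8),\C^{70})$, $(so(16),\C^{128})$;
\item $(D(2,1;3),\C^{8|6})$, $(sl(4|1),\C^{8|8})$.
\end{itemize}

\section{Conformal embeddings in the classical superalgebras}

In this section we prove Theorem \ref{B}.

\subsection{The case $\g=osp(V)$}
Here $h^\vee=d-2$. For $Q=a\otimes a$ we have $Q_\g y=a^2y+ya^2-2aya$, and
\[
\la a(u\wedge v)aw,z\ra=\la aw,v\ra\la au,z\ra-\la aw,u\ra\la av,z\ra=(Q-bQ)(u,v,w,z).
\]
So the equation $\Phi(Q)=\id$ reads
\begin{equation}\label{main}
2(k-1)Q+2\,bQ=\widehat{\half-Q_V}.
\end{equation}
Set $\alpha=bQ/3$. Applying $b$ to \eqref{main} gives
\begin{equation}\label{alpha}
(k+2)\alpha=0.
\end{equation}

\subsubsection*{The level $k=1$}
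The map $S\mapsto\widehat S$ is injective. Indeed, if $S$ anticommutes with $\g$, then it also commutes with $[\g,\g]=\g$, so $S\g=0$ and $S=0$. Thus \eqref{main} is equivalent to $bQ=0$ and $Q_V=\half$. By Proposition \ref{real}, this is case (a).

\subsubsection*{The levels $k\ne1$}
Put $S=(\half-Q_V)/(2(k-1))$. By \eqref{main} and \eqref{alpha}, $Q=\alpha+\widehat S$. Substituting \eqref{hat2} in the definition of $S$, we get
\begin{equation}\label{star}
(2k+d-4)S+\str S=\half .
\end{equation}
Conversely, at any level, \eqref{alpha} and \eqref{star} imply that $\alpha+\widehat S$ solves \eqref{main}.

Let $Q$ be a conformal tensor with support $\k\neq\g$. Suppose first that $S$ is a scalar. Then \eqref{star} says that $\widehat S=\id/(2(k+d-2))$. Since $\k\ne\g$, we have $\alpha\ne0$, so $k=-2$. By Proposition \ref{quat}, these solutions are those of case (b).

Suppose now that $S$ is not a scalar. By \eqref{star}, $k=2-d/2$ and $\str S=\half$. Note that $S$ commutes with $\k$, because $Q_V$ does. We claim that $S^2$ is a scalar.

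If $\alpha=0$, then $[S^2,y]=[S,Qy]=0$ for all $y\in\g$, and the claim follows. If $\alpha\ne0$, then $k=-2$ and $d=8$, so $V_{\bar0}\ne0$. An element $x\in\g$ commuting with $S$ satisfies $\la xw,Sw\ra=0$. Take $x=Q(u\wedge w)$. As $\alpha(u,w,w,Sw)=0$, we get $\widehat S(u,w,w,Sw)=0$ for all $u$. By \eqref{hat}, this means
\[
\la w,w\ra S^2w=\la S^2w,w\ra w .
\]
So every non-isotropic $w_0\in V_{\bar0}$ is an eigenvector of $S^2$, and $S^2$ is a scalar $\lambda$ on $V_{\bar0}$. Taking $w=w_0+\xi w_1$, with $w_1\in V_{\bar1}$ and $\xi$ an odd parameter, we find $S^2w_1=\lambda w_1$. The claim is proved.

Since $\str S\ne0$, we have $S^2=s^2\ne0$. Let $V_\pm$ be the eigenspaces of $S$ for $\pm s$. Then
\[
s(d_+-d_-)=\half,\qquad\widehat S=2s(\id_+-\id_-),\qquad\k\subset osp(V_+)\times osp(V_-),
\]
where $\id_\pm$ is the Casimir tensor of $osp(V_\pm)$. If $\alpha=0$, we are in case (c).

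If $\alpha\ne0$, then $\alpha=Q-\widehat S$ kills $V_+\wedge V_-$. Being alternating, it is a sum $\alpha_++\alpha_-$ of forms on $V_+$ and $V_-$. As $d_++d_-=8$, we get
\[
Q=Q_++Q_-,\qquad Q_\pm=\alpha_\pm+\frac{\id_\pm}{2(d_\pm-4)} .
\]
Both summands are self-invariant. By Proposition \ref{quat}, we are in case (d).

Conversely, in cases (c) and (d) these formulas define a self-invariant tensor with support $\k$ which satisfies \eqref{alpha} and \eqref{star}. This proves Theorem \ref{B}(1).

\subsection{The cases $\g=sl(V)$ and $\g=psl(V)$}
Here $h^\vee=d$. We first pass to $gl(V)$, with the form $\str(xy)$. For $X\in gl(V)$, put $DX=X\otimes1+1\otimes X$. Viewed as operators on $gl(V)$, the tensor $P$ is the identity, and
\begin{equation}\label{dict}
\begin{gathered}
DX:y\mapsto\str(Xy)1+\str(y)X,\\
P\,DX:y\mapsto Xy+yX,\qquad P(a\otimes a):y\mapsto aya .
\end{gathered}
\end{equation}

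\begin{lemma}\label{lift}
The conformal subalgebras of $\g$ are the images of the algebras $\supp R\cap sl(V)$, where $R$ runs over the conformal tensors of $gl(V)$.
\end{lemma}
\begin{proof}
A tensor $R\in S^2gl(V)$ with $R(1)\in\C1$ preserves $sl(V)=1^\perp$ and induces $\bar R\in S^2\g$. The map $R\mapsto\bar R$ is onto. Its kernel $N$ consists of the tensors $DX$, where $X$ is a scalar if $d\ne0$ and is arbitrary if $d=0$. Since $1$ is central, $\Phi=2k$ on $N$. Each $R$ as above lies in $S^2sl(V)+N$, so $\overline{\Phi(R)}=\Phi(\bar R)$.

If $\Phi(R)=\id$, then $R(1)=1/(2k)$. Hence $\str(Ry)=\str(y)/(2k)$ and $\supp R\cap sl(V)=R(sl(V))$. So a conformal tensor $R$ gives a conformal tensor $\bar R$ with the stated support.

Conversely, let $Q$ be a conformal tensor of $\g$. As $\Phi$ is invertible on $N$, there is a lift $R$ of $Q$ with $\Phi(R)=\id$. For $y\in sl(V)$, the tensor $[\ad Ry,R]$ lies in $N$ and is killed by $\Phi$, so it vanishes. Therefore $[\ad Ry,R]=\str(y)T$ for all $y\in gl(V)$, with a fixed self-adjoint $T$. Now
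\[
\str(y)(Ty|y)=([Ry,Ry]|y)-([Ry,y]|Ry)=0 .
\]
Thus $T=0$, and $R$ is self-invariant.
\end{proof}

By \eqref{dict}, the equation $\Phi(R)=\id$ reads
\begin{equation}\label{maingl}
2(k-P)R=P\,D(\half-R_V)\qquad\text{in }\mathrm{End}(V\otimes V).
\end{equation}

Let $k=1$. Restricting \eqref{maingl} to $S^2V$, we see that $\half-R_V$ acts by zero on $S^2V$. This $gl(V)$--module is faithful, because $\dim V\ge3$. So \eqref{maingl} is equivalent to $R_V=\half$ and $PR=R$. By Proposition \ref{complex}, this is case (a). Replacing $V$ by $\Pi V$ changes the sign of the form and gives case (b).

Let $k\ne\pm1$, and put $S=(\half-R_V)/(2(k^2-1))$. Multiplying \eqref{maingl} by $k+P$, we obtain $R=(1+kP)DS$. For such a tensor, $R_V=2S+k(dS+\str S)$. Hence the solutions of \eqref{maingl} are the tensors
\[
R=(1+kP)DS\qquad\text{with}\qquad(2k+d)S+\str S=\frac1{2k}.
\]
If $S$ is a scalar, $R$ is $gl(V)$--invariant and we get $\k=\g$. Otherwise $k=-d/2$ and $\str S=1/(2k)$. If $R$ is self-invariant, its support commutes with $S$, and \eqref{dict} gives $0=[S,Ry]=k[S^2,y]$ for all $y$. So $S^2$ is a nonzero scalar, and $S=\pm s$ on subspaces $V_\pm$ with $d_+\ne d_-$.

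Conversely, any such decomposition determines $s$ by $\str S=1/(2k)$. The resulting $R$ is supported in $gl(V_+)\times gl(V_-)$ and is invariant under it. By Proposition \ref{struct}(1), this algebra is its support. This is case (c), and Theorem \ref{B} is proved.

\section{Conformal embeddings in the exceptional superalgebras}\label{exc}

Let $\g$ be $D(2,1;a)$, $G(3)$ or $F(4)$. Write
\[
\g_{\bar0}=\fa\times\fl,\qquad\g_{\bar1}=\C^2\otimes W,\qquad\fa=sl(2),
\]
where $(\fl,W)$ is $(so(4),\C^4)$, $(G_2,\C^7)$ or $(so(7),\C^8)$. For $D(2,1;a)$, any $\fa_j$ can serve as $\fa$. Let $G$ be the simply connected group of $\g_{\bar0}$. The roots of $\fa$ are $\pm2\delta$. The positive odd roots are the $\delta+\mu$, with $\mu$ a weight of $W$.

For $G(3)$, the weights of $W$ are $0$ and the vertices $\pm\e_i$ of a hexagon, with $\e_1+\e_2+\e_3=0$. We have $(\e_i|\e_i)=2/3$, $(\delta|\delta)=-2/3$ and $h^\vee=2$.

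For $F(4)$, they are the vertices $\half(\pm\e_1\pm\e_2\pm\e_3)$ of a cube, which we record by their signs. We have $(\e_i|\e_j)=\delta_{ij}$, $(\delta|\delta)=-3/4$ and $h^\vee=3$.

\subsection{Conformal levels}

\begin{lemma}\label{levels}
If $G(3)$ has a proper conformal subalgebra at level $k$, then $k=1$ or $-4/3$. For $F(4)$, $k=1$ or $-3/2$.
\end{lemma}
\begin{proof}
The equation $\Phi(Q)=\id$ has two solutions, so $\ker\Phi$ contains a highest weight vector $N$, say of weight $\lambda$. By the proof of Lemma \ref{crit}, it gives a singular vector of conformal weight $2$ in the universal affine vertex algebra. Hence
\[
(\lambda|\lambda+2\rho)=4(k+h^\vee).
\]
A highest weight vector $N\in\mathrm{End}\,\g$ is determined by its value on the lowest root vector $x_{-2\delta}$. This value is a highest weight vector for $\fl$. So $N$ is determined up to a scalar by $\lambda$, and
\[
\lambda\in\{4\delta,\ 2\delta,\ 0,\ 2\delta+\theta,\ 3\delta+\varpi,\ \delta+\varpi\},
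\]
where $\theta$ and $\varpi$ are the highest weights of $\fl$ and $W$.

The weights $2\delta$ and $3\delta+\varpi$ are realized in $\Lambda^2\g$, by $\ad x_{2\delta}$ and $x_{2\delta}\wedge x_{\delta+\varpi}$. So they are not realized in $S^2\g$. The weight $0$ gives the critical level. The weight $\delta+\varpi$ is excluded by \cite[Theorem 8]{K}: the highest weight of a finite-dimensional simple module of $G(3)$ or $F(4)$ never takes the value $1$ on the coroot of $\fa$.

For $4\delta$ and $2\delta+\theta$, the values of $(\lambda|\lambda+2\rho)$ are $8/3$ and $12$ for $G(3)$, and $6$ and $16$ for $F(4)$. These give the stated levels.
\end{proof}

\subsection{Regular subalgebras}
We call a subalgebra \emph{regular} if it contains a Cartan subalgebra and its set of roots $\Psi$ satisfies $\Psi=-\Psi$. Such a $\Psi$ is closed under sums which are roots, since $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ when $\alpha+\beta$ is a root \cite{K}. A conformal subalgebra of equal rank is regular, because $B$ is nondegenerate. So is the centralizer of a semisimple element of $G$. Regular subalgebras are studied in \cite{VdJ}; we include the short argument that we need.

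Set $X=\{\mu:\delta+\mu\in\Psi\}$. The subalgebras D1, G1, F1 are $\g_{\bar0}$. Each of G2--G5 and F2--F5 has odd part given by the set $X$ in the table of \S\ref{cas-table}, and its even part is the stabilizer of that odd part. The subalgebra D2 is spanned by the Cartan subalgebra, $\fa_j$, and two pairs of opposite odd root spaces exchanged by the reflection of $\fa_j$.

\begin{lemma}\label{regular}
Every proper regular subalgebra is conjugate to a subalgebra of one of {\rm D1, D2, G1--G5, F1--F5}.
\end{lemma}
\begin{proof}
For $D(2,1;a)$ there are four pairs of opposite odd roots. Any two of them produce an even root, and each even reflection permutes the four pairs without fixed points. So a proper $\Psi$ contains at most two pairs, and it lies in D1 or D2.

Let $\g$ be $G(3)$ or $F(4)$. We may assume $X\ne\emptyset$. Closedness gives three rules:
\begin{itemize}
\item a root of $\fl$ which is a difference of elements of $X$ lies in $\Psi$;
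\item if $\alpha\in\Psi$ is a root of $\fl$, then $X$ is a union of $\alpha$--strings of weights;
\item either $X=-X$, or else $X\cap-X=\emptyset$ and $2\delta\notin\Psi$.
\end{itemize}

\emph{The case $F(4)$.} Let $X=-X$, so that $X$ is a union of diagonals of the cube. Two diagonals contain adjacent vertices and so produce a short root. Its reflection permutes the four diagonals without fixed points. So there are one or two diagonals, which gives F2 or F3.

Let $X\cap-X=\emptyset$. If $\Psi$ has no short root of $\fl$, then $X$ lies in an inscribed tetrahedron, and $\Psi$ lies in F4. Otherwise $X$ is a union of parallel edges, so it is a face or an edge. A face gives F5. For an edge, $\Psi$ lies in the system F3 attached to $X\cup-X$.

\emph{The case $G(3)$.} Let $X=-X$. If $X=\{0\}$, we get G2. If the nonzero elements of $X$ are $\pm\e_1$, the roots of $\fl$ in $\Psi$ are among $\pm\e_1$ and $\pm(\e_2-\e_3)$, and $\Psi$ lies in G3. If $X\supset\{\pm\e_2,\pm\e_3\}$, then $\e_1\in\Psi$. So $X$ contains all or none of $0,\pm\e_1$, and we get G4.

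Let $X\cap-X=\emptyset$. If $\Psi$ has no short root of $\fl$, then $X$ or $-X$ lies in $\{\e_1,\e_2,\e_3\}$, which gives G5. If, say, $\e_1\in\Psi$, then $X$ or $-X$ equals $\{\e_2,-\e_3\}$, and $\Psi$ lies in G4.
\end{proof}

\subsection{Four subalgebras of smaller rank}\label{four}
We denote simple $sl(2)$--modules by their dimensions. Let $M_j$ be the simple $osp(1|2)$--module of dimension $2j+1$, taken up to parity. If the even part of $osp(1|2)$ has level $\ell$, then $M_j$ contributes $j(j+1)/(4\ell+6)$ to $\Delta_\m$. Recall that $osp(1|2)$--modules are completely reducible.

\smallskip
\emph{The subalgebras {\rm D3} and {\rm F6}.} Let $w\in W$ be non-isotropic. The $\fl$--component of the odd bracket is skew in $W$, so $\fa\oplus(\C^2\otimes w)\cong osp(1|2)$. It commutes with the stabilizer $\fl_w$, which is $sl(2)$, $sl(3)$ or $G_2$. The product
\begin{equation}\label{mw}
\m=osp(1|2)\times\fl_w
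\end{equation}
is D3, G2 or F6 respectively, and $\m^\perp\cong M_1\otimes w^\perp$.

\smallskip
\emph{The subalgebra {\rm G6}.} Let $\fl'\times\fl''\subset G_2$ be the product of a short and a long root $sl(2)$. Let $\mathfrak d$ be the diagonal in $\fa\times\fl'$. Under $\mathfrak d\times\fl''$,
\[
\g_{\bar0}=2(3,1)+(1,3)+(4,2),\qquad\g_{\bar1}=(2,1)+(1,2)+(4,1)+(3,2).
\]
Put $\m=(\mathfrak d\times\fl'')\oplus(2,1)\oplus(1,2)$. The decomposition shows that $(2,1)$ and $(1,2)$ commute, and that $[(1,2),(1,2)]\subset\fl''$.

It remains to check that $[(2,1),(2,1)]\subset\mathfrak d$. Compressed to the summand $2\subset2\otimes3$, the actions of $\fa$ and $\fl'$ are $-1/3$ and $4/3$ times that of $\mathfrak d$. The form $(\cdot|\cdot)$ restricts to $-3/4$ and $3$ times the normalized forms of $\fa$ and $\fl'$. The two ratios both equal $4/9$. By invariance of the form, the two components of the bracket agree.

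Thus $\m\cong osp(1|2)\times osp(1|2)$, with levels $9k/4$ and $k$, and $\m^\perp\cong M_3\otimes M_1$.

\smallskip
\emph{The subalgebra {\rm F7}.} Take $so(4)\times so(3)\subset so(7)$, and let $\mathfrak d$ be the diagonal in $\fa\times so(3)$. Under $so(4)\times\mathfrak d$,
\begin{align*}
\g_{\bar0}&=(3,1,1)+(1,3,1)+2(1,1,3)+(2,2,3),\\
\g_{\bar1}&=(2,1,1)+(1,2,1)+(2,1,3)+(1,2,3).
\end{align*}
Hence $\m=(so(4)\times\mathfrak d)\oplus(2,1,1)\oplus(1,2,1)$ is a subalgebra. It is isomorphic to $osp(1|2)\times osp(1|2)\times sl(2)$, with levels $k$, $k$, $4k/3$, and $\m^\perp\cong M_1\otimes M_1\otimes3$.

\subsection{The Casimir eigenvalues}\label{cas-table}
For each regular $\m$ in Theorem \ref{C}, any two roots of $\m^\perp$ are connected, up to sign, by adding roots of $\m$. So the $\Omega_i$ are scalars on $\m^\perp$, and they can be computed on a highest weight $\lambda$. For the four other subalgebras, $\m^\perp$ is irreducible. We obtain the following values.
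\[
\renewcommand\arraystretch{1.55}
\begin{array}{c|c|c|c}
\m&X&\lambda&\Delta_\m\\ \hline
{\rm G1}&\emptyset&\delta+\varpi&\frac{-1}{k-8/3}+\frac{2}{k+4}\\
{\rm G2}&0&\delta+\e_1&\frac{-2/3}{k-2}+\frac{4/3}{k+3}\\
{\rm G3}&0,\pm\e_1&\delta-\e_3&\frac{1/4}{k-2/3}+\frac{3/4}{k+2}\\
{\rm G4}&\pm\e_2,\pm\e_3&\delta+\e_1&\frac1k\\
{\rm G5}&\e_1,\e_2,\e_3&2\delta&\frac{2/3}{k+2}\\
{\rm G6}&&&\frac{4/3}{k+2/3}+\frac{1/2}{k+3/2}\\ \hline
{\rm F1}&\emptyset&\delta+\varpi&\frac{-9/8}{k-3}+\frac{21/8}{k+5}\\
{\rm F2}&\pm({+}{+}{+})&\delta+({+}{+}{-})&\frac{-1/3}{k-3/2}+\frac{4/3}{k+3}\\
{\rm F3}&\pm({+}{+}{+}),\ \pm({+}{+}{-})&\delta+({+}{-}{+})&\frac{3/4}{k}+\frac{3/4}{k+2}\\
{\rm F4}&\text{a tetrahedron}&2\delta&\frac{3/2}{k+3}\\
{\rm F5}&\text{a face}&2\delta&\frac{3/4}{k+2}+\frac{3/4}{k}\\
{\rm F6}&&&\frac{-3/4}{k-9/4}+\frac{2}{k+4}\\
{\rm F7}&&&\frac{1/2+1/2+3/2}{k+3/2}
\end{array}
\]
For D1, D2 and D3, the values of $\Delta_\m$ are respectively
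\[
\sum_i\frac3{4(k_i+2)},\qquad
\frac{k_j}{k_ik_l}\Big(\frac{k_j}{k_j+1}-1\Big),\qquad
\frac1{2k_j+3}+\frac2{k_i+k_l+2}.
\]
Since $\sum1/k_i=0$, the equation $\Delta_\m=1$ reduces to $\prod(k_i-1)=0$ in the first case, and to $(k_i-1)(k_l-1)=0$ in the other two. On these solutions a denominator vanishes exactly in the cases excluded in Theorem \ref{C}.

All the $c_i$ are nonzero. By Lemma \ref{over}, each $\m$ is conformal at the levels stated in Theorem \ref{C}, and it contains no conformal subalgebra at any other level. The description of $\m^\perp$ also shows that $\m$ is maximal among proper conformal subalgebras.

By Lemma \ref{regular}, Theorem \ref{C} now follows from the next statement.

\begin{proposition}\label{last}
A proper conformal subalgebra $\k$ is contained in a proper regular subalgebra, or in a conjugate of {\rm D3, G6, F6} or {\rm F7}.
\end{proposition}

By Proposition \ref{struct}, $\k_{\bar0}$ is reductive. Fix a maximal torus $\ft$ of $\k_{\bar0}$. We distinguish two cases.

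\subsection{The case of an isotropic root}
Assume that there is $0\ne x\in\k_{\bar1}$ of $\ft$--weight $\nu\ne0$ with $[x,x]=0$. We use the following facts from \cite{DS,GHSS}.
\begin{itemize}
\item The functor $M\mapsto M_x=\ker x/\mathrm{im}\,x$ is symmetric monoidal.
\item The element $x$ is $G$--conjugate to an isotropic root vector, that is, to a highest weight vector of the $\g_{\bar0}$--module $\g_{\bar1}$.
\item The algebra $\g_x$ is $\C$, $sl(2)$, $sl(3)$ for $D(2,1;a)$, $G(3)$, $F(4)$ respectively.
\end{itemize}
In particular $\rk\g=2+\rk\g_x$.

The conformal tensor $Q$ of $\k$ is killed by $x$. By functoriality it induces a conformal tensor $Q_x$ of $\g_x$. By Proposition \ref{struct}, its support $\k'$ is reductive and is its own normalizer. Hence either $\rk\k'=\rk\g_x$, or $\g_x=sl(3)$ and $\k'=so(3)$.

Let $\q\subset\g_{\bar0}$ be the parabolic subalgebra which stabilizes $\C x$. Choose a Levi decomposition $\k_{\bar0}\cap\q=\fr\ltimes\mathfrak u$ with $\ft\subset\fr$, and a Levi factor $\q_0\supset\fr$ of $\q$. We denote centralizers of $x$ by a superscript. The map $\g_{\bar0}^x\to\g_x$ factors through the projection onto $\q_0$, and it identifies $[\q_0,\q_0]$ with $[\g_x,\g_x]$.

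This map sends $\k_{\bar0}^x=\fr^x\ltimes\mathfrak u$ onto $\k'$. Indeed, the image contains $\k'$ because $Q(\g_{\bar0}^x)\subset\k_{\bar0}^x$, and it lies in $\k'$ because it stabilizes $Q_x$. The image of $\mathfrak u$ is an ideal of $\k'$ consisting of nilpotent elements, so it is zero. Thus $\fr^x\to\k'$ is onto.

Choose $x'\in\k_{\bar1}$ of weight $-\nu$ with $B(x,x')\ne0$. Then $[x,x']$ is a nonzero element of $\ft\cap\fr^x$, and it maps to zero in $\g_x$. Since $\nu\ne0$, we also have $\rk\fr=1+\rk\fr^x$. Therefore
\[
\dim\ft=\rk\fr\ge2+\rk\k' .
\]
So $\k$ is regular, unless $\g=F(4)$, $\k'=so(3)$ and $\rk\fr=3$.

In that case write $\q_0=\fz\times sl(3)$, with $\dim\fz=2$. Then $[\fr,\fr]=so(3)$, and its centralizer in $\q_0$ is $\fz$. Hence $\fr=\fz\times so(3)$. The zero weight space of $\fz$ in $\g$ is $\q_0$. Every other weight space is a simple $sl(3)$--module of dimension $1$ or $3$, and it stays simple under $so(3)$. It follows that $\k+sl(3)$ is a subalgebra. It is regular, because $B$ is nondegenerate. It is proper, because the nonzero weight spaces of $\fz$ generate $\g$. This proves Proposition \ref{last} in the present case.

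\subsection{The remaining case}
Assume now that $[x,x]\ne0$ for every $0\neq x\in\k_{\bar1}$ of nonzero $\ft$--weight.

\begin{lemma}\label{osp}
The algebra $\k$ is a product of a reductive Lie algebra and of superalgebras $osp(1|2n)$.
\end{lemma}
\begin{proof}
Each nonzero weight of $\k_{\bar1}$ is half a root of $\k_{\bar0}$. It has multiplicity one, since a quadratic form in two variables has a nontrivial zero. A root which is twice an integral weight is a long root of an ideal $sp(2n)$, $n\ge1$. Hence $\k_{\bar1}=Z\oplus\bigoplus N_i$, where $Z$ is a trivial module and the $N_i$ are the standard modules of distinct ideals $sp(2n_i)$. By invariance of $B$, the subspace $Z$ is central, $[N_i,N_j]=0$ for $i\ne j$, and $[N_i,N_i]=sp(2n_i)$.

It remains to show that $Z=0$. On $Z$, the form $B$ is nondegenerate and equals $2k(\cdot|\cdot)$. Let $0\ne x\in Z$. Since $[x,x]=0$, it is conjugate to a root vector, so $[t,x]=x$ for some $t\in\g_{\bar0}$. Then $(x|x')=(t|[x,x'])=0$ for all $x'\in Z$, a contradiction.
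\end{proof}

We may assume that $\k$ lies in no proper regular subalgebra. Then a semisimple element of $G$ which centralizes $\k$ acts trivially on $\g$. In particular $\k_{\bar0}$ is semisimple, and there is at least one factor $osp(1|2n)$.

Suppose $\fa\subset\k$. As $\fa$ fixes no nonzero odd vector, $\k$ has a unique non-even factor, and it is $\fa\oplus(\C^2\otimes w)$ with $w$ non-isotropic. So $\k$ lies in the algebra \eqref{mw}.

From now on we assume $\fa\not\subset\k$. Then $\k_{\bar0}$ projects injectively to $\fl$, and at most one of its simple ideals projects onto $\fa$. We shall compare central charges. At level $\ell$, those of $sl(2)$, $osp(1|2)$ and $osp(1|4)$ are
\begin{equation}\label{cc}
\frac{3\ell}{\ell+2},\qquad\frac{2\ell}{2\ell+3},\qquad\frac{12\ell}{2\ell+5}.
\end{equation}
By Theorem \ref{A}, the denominators do not vanish for factors of $\k$.

\subsubsection*{The case $\g=D(2,1;a)$}
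The central charge is $1$, and we may assume that $\k$ contains no $\fa_j$. The even part of a factor $osp(1|2)$ has a two-dimensional submodule in $\g_{\bar1}$. So it projects onto an odd number of the $\fa_j$, hence onto all three. Then $\k=osp(1|2)$, whose central charge is never $1$.

\subsubsection*{The case $\g=G(3)$}
By Lemma \ref{levels}, the central charge is $1$ (for $k=1$) or $-6$ (for $k=-4/3$). If $\k=osp(1|2)$, this forces $k=-4/3$ and $\ell=-9/7$. That is impossible, since $\ell\in\frac13\Z$ at this level.

So $\k_{\bar0}$ projects onto a conjugate of $\fl'\times\fl''$. For each of the two ideals, the central element of the corresponding $SL(2)$ acts nontrivially on $G_2$. It would centralize $\k$ if the ideal were an even factor of $\k$. Hence both factors are $osp(1|2)$, and both $(2,1)$ and $(1,2)$ occur in
\[
\g_{\bar1}=\C^2\otimes\big((3,1)+(2,2)\big).
\]
Among the three possibilities $2(1,1)$, $(2,1)$, $(1,2)$ for the module $\C^2$, only the second has this property. So $\k$ is G6.

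\subsubsection*{The case $\g=F(4)$}
The central charge is $2$ (for $k=1$) or $-8$ (for $k=-3/2$). A simple ideal of $\k_{\bar0}$ has level $\ell=k(j-2\varepsilon/3)$. Here $j\ge1$ is its Dynkin index in $so(7)$, and $\varepsilon$ is $1$ if it projects onto $\fa$ and $0$ otherwise.

A simple subalgebra of $so(7)$ of rank at least two has abelian centralizer. So if such an ideal occurs, then $\k=osp(1|4)$ with $\ell=k$. Its central charge is $12/7$ or $-9$, and this case is excluded. Thus $\k_{\bar0}$ is a product of at most three copies of $sl(2)$.

Suppose that all factors of $\k$ are $osp(1|2)$. For $k=-3/2$, each has $\ell=-1/2$ or $\ell\le-2$, so it contributes at least $-1/2$, and the sum is not $-8$. For $k=1$, each contributes less than $1$, so there are three factors. Their indices are $1,1,2$, and the sum is at most $2/5+2/5+4/7<2$.

Hence $\k$ has an even factor $\mathfrak d\cong sl(2)$. The central element of the corresponding $SL(2)$ acts trivially on $\g$, so all summands of the $\mathfrak d$--module $\C^7$ have odd dimension. The centralizer of $\mathfrak d$ in $so(7)$ is not abelian, so $\C^7=3+1+1+1+1$. The central element then acts by $-1$ on $W$, and therefore $\mathfrak d$ projects onto $\fa$. In particular $\mathfrak d$ is the only even factor.

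The level of $\mathfrak d$ is $4k/3$, which is critical for $k=-3/2$. So $k=1$, and $\mathfrak d$ contributes $6/5$. The even parts of the other factors lie in $so(4)$, and these factors must contribute $4/5$. A single factor contributes $2/5$ or $4/7$. So there are two of them, and $\k$ is F7.

This completes the proofs of Proposition \ref{last} and Theorem \ref{C}.

\section{Some examples}

\begin{rem}
Taking $V_+=V_{\bar0}$ and $V_-=V_{\bar1}$ in Theorem \ref{B}, together with the rows D1, G1 and F1, gives the embeddings $\g_{\bar0}\subset\g$ of \cite{AMPP}. Their two further examples are the case $\dim V_+=1$ of Theorem \ref{B}(2), and the row G3.
\end{rem}

\begin{rem}
The generality allowed for $\k$ is needed. The algebra $gl(n|n)$ is conformal in $osp(2n|2n)$ at $k=1$ and $k=-2$, although it is not a product of simple and abelian ideals. The pair $(gl(n)\times gl(1|1),\C^n\otimes\C^{1|1})$ gives a conformal subalgebra $sl(n)\times\C^{0|2}$ of $psl(n|n)$ at $k=1$. It has an odd center, and the invariant form vanishes on its simple ideal.
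\end{rem}

\begin{rem}
The condition on $\m^\perp$ in Lemma \ref{iterate} cannot be dropped. At $k=-3/2$, both $gl(2)\subset sl(3)$ and $sl(2|1)\times sl(3)\subset F(4)$ are conformal. However, the Sugawara tensor of $gl(2)$ acts by $-2/9$ on the line of $\C^3$ stable under $gl(2)$, while that of $sl(3)$ acts by $8/9$. So $sl(2|1)\times gl(2)$ is not conformal in $F(4)$. It follows that the subalgebra $\mathcal V_{-3/2}(sl(3))$ of $V_{-3/2}(F(4))$ is not simple. Thus the analogue for F2 of the simplicity problem of \cite{AMPP} has a negative answer at this level.
\end{rem}

\end{document}
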